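\documentclass{elsart}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\Tr{\mathrm{Tr}\,}

\begin{document}
\begin{frontmatter}

\title{The cancellation of quadratic divergences without superpartners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct renormalizable extensions of the Standard Model, with
realistic gauge, top and Higgs couplings and no superpartners, in which
the leading-logarithmic quadratic divergences of all scalars cancel to
all loop orders.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}
The question addressed here is almost as old as the hierarchy problem,
and its history shows what is still missing. In 1981 Veltman observed
that the one-loop quadratic divergence of the Higgs mass vanishes if
the couplings of the Standard Model (SM) obey one
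relation~\cite{Veltman}. The measured couplings do not obey it. More
seriously, couplings run, and a relation imposed at one scale is in
general lost at the next. The attempts to overcome this went through the
following stages:
\begin{itemize}
\item Uniqueness (1982--84). Inami, Nishino and Watamura~\cite{INW}
  required the cancellation through two loops. Deshpande, Johnson and
  Ma~\cite{DJM} required the one-loop conditions to be preserved by the
  renormalization group (RG). In the models they examined, only
  supersymmetric solutions survived (see~\cite{MPZ} for a review).
\item Reduction of couplings (1989). Kubo, Sibold and
  Zimmermann~\cite{KSZ} confronted Veltman's relation with RG-invariant
  relations among the SM couplings.
\item Two-loop examples (1990, 2008). Non-supersymmetric toy models
  free of quadratic divergences through two loops were
  found~\cite{JJ,vanKessel}.
\item Singlet scalars (since 1994). These can restore Veltman's
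  relation at a chosen scale~\cite{singlets}.
\item Twisted supersymmetry (2001). Arkani-Hamed, Cohen and
  Georgi~\cite{ACG} postponed the divergences to any prescribed loop
  order without an exact supercharge. Their models keep all the
  superpartners, with couplings of supersymmetric strength.
\item Colourless top partners (since 2005). Twin and folded models
  cancel the top loop at one loop~\cite{neutral}, and need a completion
  at a higher scale.
\item Fixed points (2016). Houtz, Colwell and Terning~\cite{LCS}
  proposed to balance the top loop against a new gauge interaction at an
  infrared fixed point, with a cutoff of 5--10~TeV in mind.
\end{itemize}
The accepted picture is thus still the one drawn in Mangano's
review~\cite{Mangano}. A lasting cancellation of the top loop comes from
attaching the Higgs boson to a new symmetry, and the symmetry brings
along partners such as the stop.

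Is this unavoidable? Can the cancellation hold at all scales, for all
scalars, in a theory that contains the SM and has no superpartners at
all? I show below that it can. To my knowledge this is the first such
theory to meet the criterion of ref.~\cite{DJM}.

\section{The hierarchy problem at all scales}
\subsection{The condition}
With a cutoff $\Lambda$, the one-loop potential contains the term
\be \label{eq:str}
\frac{\Lambda^2}{32\pi^2}
\left(\Tr M_s^2-2\,\Tr M_f^\dagger M_f+3\,\Tr M_v^2\right)
=\frac{\Lambda^2}{16\pi^2}\sum_i\Delta_i\,|\phi_i|^2+\mbox{const} \, ,
\ee
where $M_s$, $M_f$ and $M_v$ are the field-dependent mass matrices of
the real scalars, Weyl fermions and vectors. In the SM, with potential
$\lambda(H^\dagger H)^2$, one has
$\Delta_H=6\lambda+\frac94g^2+\frac34g'^2-6y_t^2$. The last term is the
top loop of ref.~\cite{Mangano}.

At $L$ loops the leading terms are of the form
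$\Lambda^2\ln^{L-1}\Lambda$. They are generated by the RG from the
one-loop coefficients $\Delta_i(Q)$, evaluated on the running
couplings, and are linear in these coefficients and their derivatives
with respect to $\ln Q$~\cite{LL}. They all vanish, for every $L$, if
\be \label{eq:cond}
\Delta_i(Q)=0 \quad \mbox{for every scalar and every } Q
\ee
along the one-loop RG trajectory. This is the criterion of
ref.~\cite{DJM}. It imposes infinitely many conditions on finitely many
couplings.

\subsection{The result}
I neglect all SM Yukawa couplings except that of the top. At a
reference scale $Q_0$, take any $g_3>0$ and let
\be \label{eq:gauge}
g^2=\frac{54}{149}\,g_3^2 \, , \qquad g'^2=\frac{18}{155}\,g_3^2 \, ,
\ee
\be \label{eq:box}
0.64\le y_t^2/g_3^2\le0.68 \, , \qquad
0.08\le\lambda/g_3^2\le0.09 \, .
\ee
For $g_3=1.06$ this means $g=0.638$, $g'=0.361$, $y_t$ between $0.848$
and $0.874$, and $\lambda$ between $0.090$ and $0.101$. This is where
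the SM couplings lie near 1~TeV~\cite{Buttazzo}.

{\em For every choice in eqs.~(\ref{eq:gauge}) and~(\ref{eq:box}) there
is a renormalizable, anomaly-free extension of the SM with these
couplings such that:}
\begin{itemize}
\item[(i)] {\em eq.~(\ref{eq:cond}) holds exactly, for the Higgs
  doublet and for every new scalar;}
\item[(ii)] {\em the quartic potential is strictly positive along the
  whole trajectory;}
\item[(iii)] {\em the new scalars are SM singlets, the new gauge fields
  are abelian and do not couple to SM fields, and the only new coloured
  particles are Dirac triplets with no Yukawa couplings.}
\end{itemize}
{\em For a dense subset of the rectangle~(\ref{eq:box}) all charges can
be taken rational, so that the gauge group is compact.}

By (iii) there are no squarks, gluinos or winos. By (ii) the potential
has no flat direction, and the Higgs is not a pseudo-Goldstone boson.
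The next two sections prove the statement.

\section{A hidden sector for the top loop}
\subsection{The fields}
Add to the SM the abelian gauge factors $U(1)_{A_k}$ and $U(1)_{B_k}$,
with $k=1,\dots,44$, and $U(1)_{X_a}$, with $a=1,\dots,10$. Their
couplings are $e$, $\tilde e$ and $e_a$ respectively. Add also the
following matter:
\begin{center}
\begin{tabular}{llll}
\hline
field & type & SM representation & hidden charges\\
\hline
$S_k$ & complex scalar & $(1,1,0)$ & $A_k=1$\\
$\psi_k$ & Dirac & $(1,1,0)$ & $A_k=1/2$, \ $B_k=1$\\
$\chi_k$ & Dirac & $(1,1,0)$ & $A_k=-1/2$, \ $B_k=1$\\
$L_a$ & Dirac & $(1,2,1/6)$ & $X_a=1$\\
$N_a$ & Dirac & $(1,1,-1/3)$ & $X_a=1$\\
\hline
\end{tabular}
\end{center}
There will also be {\em spectators}, namely Dirac fermions that are
charged under a single gauge factor and have no Yukawa couplings. At one
loop they enter only the $\beta$ function of that factor. I fix them in
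section~\ref{sec:spect}.

All new fermions are vector-like, so they bring no anomalies. No kinetic
mixing is generated at one loop. Indeed, the only pairs of abelian
factors acting on a common field are $(A_k,B_k)$ and $(Y,X_a)$, and the
corresponding traces are $\frac12-\frac12=0$ and
$2\cdot\frac16-\frac13=0$.

The new Yukawa couplings and the quartic potential are
\ba
-{\cal L}_Y &=& f\sum_k S_k\,\bar\psi_{kL}\chi_{kR}
 +\sum_a h_a\,\bar L_a H N_a+\mbox{h.c.} \, , \\
V &=& \lambda(H^\dagger H)^2+\kappa\,H^\dagger H\sum_k|S_k|^2
 +\frac{\sigma}{2}\sum_k|S_k|^4+\nu\sum_{k<l}|S_k|^2|S_l|^2 \, .
\ea
The coupling $h_a$ acts on both chiralities, and $f$ on one only. The
omitted Yukawa couplings are forbidden by gauge, chiral or
fermion-number symmetries, and are not generated. The potential is the
most general quartic that is gauge invariant and symmetric in the index
$k$.

Scalar masses, Dirac masses and St\"uckelberg masses for the new vectors
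may be added freely. They affect neither the $\Delta_i$ nor the running
of the dimensionless couplings in a mass-independent scheme.

\subsection{The running couplings}
It is convenient to define
\ba
T&=&3y_t^2+2\sum_a h_a^2 \, , \qquad
\Gamma=16g_3^2+\frac92g^2+\frac{17}{6}g'^2 \, , \nonumber\\
C&=&\frac14\,(3g^2+g'^2) \, , \qquad
G=\frac38\,(3g^4+2g^2g'^2+g'^4) \, .
\ea
Gauge invariance forbids tadpoles and off-diagonal scalar masses. There
are therefore only two coefficients in eq.~(\ref{eq:str}):
\ba
\Delta_H&=&6\lambda+44\kappa+3C-2T \, , \label{eq:DH}\\
\Delta_S&=&2\sigma+43\nu+2\kappa+3e^2-2f^2 \, . \label{eq:DS}
\ea

The RG equations follow from the general one-loop formulae~\cite{MV}.
Let a dot denote $16\pi^2\,d/d\ln Q$. A gauge coupling $g_A$ obeys
$\dot g_A=b_Ag_A^3$.

Each Weyl multiplet enters at most one Yukawa coupling, and the scalars
are complex, so there are no Yukawa vertex corrections. Each squared
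Yukawa coupling then runs through the Yukawa self-energies of its three
fields, and through $-6$ times the sum of the gauge Casimirs (weighted
by the squared couplings) of its two fermions:
\ba
2\dot y_t/y_t&=&2T+3y_t^2-\Gamma \, , \label{eq:yt}\\
2\dot h_a/h_a&=&2T+3h_a^2-\frac92g^2-\frac56g'^2-12e_a^2 \, ,
\label{eq:h}\\
2\dot f/f&=&4f^2-3e^2-12\tilde e^2 \, . \label{eq:f}
\ea

The potential evolves according to
\be
\dot V=\frac12\Tr M_s^4-\Tr(M_f^\dagger M_f)^2+\frac32\Tr M_v^4
+\sum_i 2\gamma_i\,|\phi_i|^2\frac{\partial V}{\partial|\phi_i|^2} \, ,
\ee
with $\gamma_H=T-3C$ and $\gamma_S=f^2-3e^2$. Write
$V=\frac12\sum_{ij}\xi_{ij}|\phi_i|^2|\phi_j|^2$, where $\phi_i$ has
$n_i$ complex components. The first and last terms then contribute
\be
2\sum_k n_k\,\xi_{ik}\xi_{kj}+4\xi_{ij}^2
+2\xi_{ij}\,(\xi_{ii}+\xi_{jj}+\gamma_i+\gamma_j)
\ee
to $\dot\xi_{ij}$. The fermion and vector terms contribute only for
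$i=j$, since no fermion or vector gets a mass from two different
scalars. This gives
\ba
\dot\lambda&=&24\lambda^2+44\kappa^2+(4T-12C)\lambda+G
 -6y_t^4-4\sum_a h_a^4 \, , \label{eq:lam}\\
\dot\kappa&=&\kappa\,(12\lambda+2T-6C+4\sigma+86\nu+4\kappa
 +2f^2-6e^2) \, , \label{eq:kap}\\
\dot\sigma&=&10\sigma^2+4\kappa^2+86\nu^2+(4f^2-12e^2)\,\sigma
 +12e^4-4f^4 \, , \label{eq:sig}\\
\dot\nu&=&4\kappa^2+88\nu^2+(8\sigma+4f^2-12e^2)\,\nu \, .
\label{eq:nu}
\ea

\section{The cancellation}
\subsection{From infinitely many conditions to two}
Let $x$ stand for any quartic coupling, squared gauge coupling or
squared Yukawa coupling. Every $\dot x$ is a homogeneous quadratic
function of these variables. Suppose that at $Q_0$
\be \label{eq:ray}
\dot x=\rho\,x \quad \mbox{for all } x \, ,
\ee
with a common $\rho$. The exact one-loop solution is then
\be \label{eq:sol}
x(Q)=\frac{x(Q_0)}{1-\frac{\rho}{16\pi^2}\ln(Q/Q_0)} \, .
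\ee
Such fixed rays are familiar from refs.~\cite{rays}. So is the use of
extra fermions to fix the ratios of gauge couplings~\cite{ratios}.

The $\Delta_i$ are linear in the variables $x$. On a ray they therefore
vanish at all scales if they vanish at $Q_0$, and positive quartic
couplings stay positive. It remains to solve eq.~(\ref{eq:ray}) together
with $\Delta_H=\Delta_S=0$. The difficulty is one of signs: all squared
couplings must be positive, and spectators can only increase the
coefficients $b_A$.

I take $\rho=18g_3^2(Q_0)$, and from now on measure all the $x$ in units
of $g_3^2(Q_0)$. Thus $\rho=18$, and to the digits shown
\be
C=0.30084 \, , \qquad \Gamma=17.95990 \, , \qquad G=0.18439 \, .
\ee
The equations can be solved one at a time. All the bounds quoted below
hold throughout the rectangle~(\ref{eq:box}).

\subsection{The top loop and the portal}
The ray condition for the top, eq.~(\ref{eq:yt}), fixes $T$, and
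$\Delta_H=0$ then fixes the portal coupling:
\ba
2T&=&18+\Gamma-3y_t^2 \, , \label{eq:T}\\
44\kappa&=&2T-6\lambda-3C=35.0574-3y_t^2-6\lambda \, . \label{eq:K}
\ea
Define
\be
u=43\nu+2\kappa \, , \qquad z=2\sigma+u \, , \qquad D=12e^2-6f^2 \, .
\ee
The condition $\Delta_S=0$ reads $2f^2=3e^2+z$, or equivalently
\be \label{eq:ef}
e^2=z+\frac D3 \, , \qquad f^2=2z+\frac D2 \, .
\ee
The last five terms in the bracket of eq.~(\ref{eq:kap}) now add up to
$2z+2f^2-6e^2=-D$. The ray condition for $\kappa$ becomes
\be \label{eq:D}
D=12\lambda+2T-6C-18=16.1548+12\lambda-3y_t^2 \, .
\ee
It follows that
\be
0.738<\kappa<0.743 \, , \qquad 15.074<D<15.315 \, .
\ee
The sign of $D$ explains the design of the model. QCD slows the growth
of the top coupling, and the portal can follow it only if $12e^2>6f^2$.
The singlets must have gauge interactions of their own.

\subsection{The singlet potential}
Equation~(\ref{eq:ef}) implies
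\be
4f^2-12e^2=-4z-2D \, , \qquad 12e^4-4f^4=\frac{D^2}{3}-4z^2 \, .
\ee
With these, the ray conditions for eqs.~(\ref{eq:nu})
and~(\ref{eq:sig}) are
\ba
84\nu^2+(18+2D+8\kappa)\,\nu&=&4\kappa^2 \, , \label{eq:qnu}\\
14\sigma^2+(18+2D+20u)\,\sigma&=&\frac{D^2}{3}-4u^2+4\kappa^2+86\nu^2
\, . \label{eq:qsig}
\ea

Equation~(\ref{eq:qnu}) has a unique positive root. Its linear
coefficient lies between $54.05$ and $54.58$, and its right-hand side
between $2.178$ and $2.209$. Evaluating the left-hand side at
$\nu=0.0375$ and $\nu=0.0386$ gives
\be
0.0375<\nu<0.0386 \, , \qquad 3.088<u<3.146 \, .
\ee
In eq.~(\ref{eq:qsig}) the linear coefficient then lies between $109.9$
and $111.6$, and the right-hand side between $38.4$ and $42.4$. There is
again a unique positive root, and evaluating at $\sigma=0.33$ and
$\sigma=0.369$ gives
\be
0.33<\sigma<0.369 \, , \qquad 3.748<z<3.884 \, .
\ee
All four quartic couplings are positive, which establishes (ii).

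The couplings $e$ and $f$ are now given by eq.~(\ref{eq:ef}). The ray
condition for eq.~(\ref{eq:f}) fixes $12\tilde e^2=5z+D-18$. Hence
\be \label{eq:eb}
8.77<e^2<8.99 \, , \qquad 15.0<f^2<15.5 \, , \qquad
1.31<\tilde e^2<1.40 \, .
\ee

\subsection{The Higgs self-coupling}
The definition of $T$ and the ray condition for eq.~(\ref{eq:lam})
prescribe two moments of the couplings $h_a^2$:
\ba
P_1\equiv\sum_a h_a^2&=&\frac12\,(T-3y_t^2)=8.9900-\frac94y_t^2 \, , \\
P_2\equiv\sum_a h_a^4&=&\frac14\left[24\lambda^2+44\kappa^2
 +(4T-12C-18)\lambda+G-6y_t^4\right] \, .
\ea
Here $4T-12C-18=50.3097-6y_t^2$. Bounding each term separately gives
$7.45<P_1<7.55$ and $6.30<P_2<6.60$, so that
\be
0.59<E\equiv P_2-\frac{P_1^2}{10}<1.05 \, .
\ee
Write $E/2=\delta_1^2+\delta_2^2+\delta_3^2+\delta_4^2$. Give eight of
the $h_a^2$ the values $P_1/10\pm\delta_j$, and the other two the value
$P_1/10$. This reproduces both moments. Since $|\delta_j|<0.725$, we
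have $0.02<h_a^2<1.48$.

The ray condition for eq.~(\ref{eq:h}) then fixes $e_a$:
\be \label{eq:eab}
12e_a^2=2T+3h_a^2-\frac92g^2-\frac56g'^2-18 \, , \qquad
1.18<e_a^2<1.57 \, .
\ee

\subsection{The spectators}
\label{sec:spect}
Only the gauge couplings are left. For them eq.~(\ref{eq:ray}) requires
\be \label{eq:b}
b_A=9/g_A^2 \, .
\ee
A Dirac colour triplet adds $2/3$ to $b_3$, and a Dirac weak doublet
adds $2/3$ to $b_2$. With 24 spectator triplets, and 32 spectator
doublets besides the ten $L_a$, we obtain
\be
b_3=-7+16=9 \, , \qquad b_2=-\frac{19}{6}+28=\frac{149}{6} \, ,
\ee
in agreement with eqs.~(\ref{eq:gauge}) and~(\ref{eq:b}).

For an abelian factor, let $b_A^0$ be the contribution of the SM fields
and of the fields in the table. A spectator of charge $q$ adds
$\frac43q^2$. We therefore need charges with
\be \label{eq:q}
\sum_j q_j^2=\frac34\left(\frac{9}{g_A^2}-b_A^0\right) \, ,
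\ee
and these exist whenever the right-hand side is positive. For
hypercharge $b^0=163/18$, which is less than $9/g'^2=155/2$. For $A_k$,
$B_k$ and $X_a$ one has $b^0=1$, $8/3$ and $4$. Positivity then means
\be
e^2<9 \, , \qquad \tilde e^2<\frac{27}{8} \, , \qquad
e_a^2<\frac94 \, ,
\ee
and all three follow from eqs.~(\ref{eq:eb}) and~(\ref{eq:eab}).

Every RG equation is now satisfied in the form~(\ref{eq:ray}), with
$\Delta_H=\Delta_S=0$. This proves (i), and (iii) holds by construction.

\subsection{Rational charges}
By Lagrange's theorem, every positive rational is a sum of four
rational squares. Suppose that $y_t^2$, $\lambda$, $\nu$ and $\sigma$
are rational. Then so is $E$, and the $\delta_j$ can be chosen rational.
All squared couplings are then rational, and eq.~(\ref{eq:q}) is solved
by at most four rational charges for each factor. It remains to show that
such points are dense.

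Put $m=\sigma/\nu$, $t=\kappa/\nu$ and $w=D/\nu$. Given
eq.~(\ref{eq:ef}), the ray conditions for $\sigma$ and $\nu$ are
equivalent to
\ba
w^2&=&12\,(2m+2t+43)^2+12\,(m-1)\,t^2-6m^2+264m-258 \, ,
\label{eq:surf}\\
18/\nu&=&4t^2-8t-84-2w \, . \label{eq:norm}
\ea
The first of these is $\dot\sigma/\sigma=\dot\nu/\nu$, and the second is
$\dot\nu/\nu=18$.

The coefficient of $t^2$ in eq.~(\ref{eq:surf}) is $12(m+3)$. If
$m=3p^2-3$ with $p>0$ rational, the equation takes the form
\be
w^2-(6pt+\alpha)^2=\beta \, ,
\ee
with $\alpha$ and $\beta$ rational. For $\beta\ne0$ this conic is
parametrized rationally by $r=w-6pt-\alpha$, and for $\beta=0$ it is a
pair of rational lines. In both cases its rational points are dense.

Start from the solution at any interior point of~(\ref{eq:box}). Replace
$p$ by a nearby rational, keeping $t$ fixed and adjusting $w>0$ to
satisfy eq.~(\ref{eq:surf}). Then move to a nearby rational point of the
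conic. Equation~(\ref{eq:norm}) gives a rational $\nu$, and hence
rational $\sigma$, $\kappa$ and $D$. The linear
equations~(\ref{eq:T}), (\ref{eq:K}) and~(\ref{eq:D}) give rational
$T$, $\lambda$ and $y_t^2$. Each step is continuous, so the new values of
$y_t^2$ and $\lambda$ are as close to the old ones as we wish. This
completes the proof.

As an example take $p=2$, for which $w^2-(12t+122)^2=31400$, and choose
$r=209/5$. Rounding the resulting rational numbers, one has $t=19.3915$,
$w=396.498$ and
\ba
&&y_t^2=0.6746 \, , \quad \lambda=0.0825 \, , \quad
\kappa=0.7395 \, , \quad \nu=0.03814 \, , \nonumber\\
&&\sigma=0.3432 \, , \quad e^2=8.846 \, , \quad f^2=15.17 \, .
\ea

\section{Conclusions}
The quadratic divergence due to the top quark can be cancelled at all
scales by scalars that carry no SM charge and that no symmetry relates to
the top. The same theory cancels the electroweak contributions and the
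divergences of the new scalars themselves. It does so with a stable
potential and with realistic values of the five largest SM couplings.
RG invariance of Veltman's conditions therefore requires neither
supersymmetry nor its particle content, and the uniqueness found in the
models of refs.~\cite{INW,DJM} does not extend to theories containing
the SM.

The limits of this statement should be kept in mind. It concerns the
leading logarithms at each loop order, with the light Yukawa couplings
neglected. I make no claim about subleading terms, which start at two
loops, and in this respect twisted supersymmetry~\cite{ACG} does better.
The couplings have to lie on the ray, and I offer no mechanism that puts
them there. The masses of the new particles still feed into the Higgs
mass, as soft terms do in supersymmetry.

The explicit model is also large and rather strongly coupled. For
$g_3=1.06$ one has $f^2/16\pi^2\simeq0.11$, and eq.~(\ref{eq:sol})
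reaches its Landau pole at about $2.5\times10^3\,Q_0$. It is an
existence proof, and does not by itself bridge the gap to the Planck
scale. Whether a smaller or asymptotically free theory can achieve the
same cancellation remains open.

\end{document}
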